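\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{A counting proof of the entropy bound \\ for the Kostant partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leake and Morales showed that the type $A$ Kostant partition function is determined, up to an explicit factor, by the maximum of an entropy function on the flow polytope. The known proofs go through log-concave polynomials, Gurvits' capacity and convex duality. We give a short, self-contained counting proof that uses none of these. We split an integer flow into $M$ parts and balance the parts one cut at a time, using the pigeonhole principle and a unimodality lemma. This gives an inequality involving only binomial coefficients, and the theorem, with its exact factor, follows by letting $M\to\infty$.
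\end{abstract}

\maketitle

\section{Introduction}

The number of ways to write a vector as a sum of positive roots of type $A$ is the \emph{Kostant partition function}. It is also the number of integer flows on a complete acyclic graph, and it rarely has a closed formula. Leake and Morales \cite{LM} estimated it in many cases by means of a single two-sided inequality, which compares it with the largest entropy of a real flow. The purpose of this paper is to prove that inequality by direct counting.

Fix $n\geq 1$ and let $E=\{(i,j): 0\leq i<j\leq n\}$, with each edge directed from $i$ to $j$. For $\bm N=(N_0,\ldots,N_n)\in\Z^{n+1}$, the \emph{flow polytope} $\cF_n(\bm N)$ consists of the vectors $\bm f\in\R_{\geq0}^E$ for which outflow minus inflow equals $N_k$ at every vertex $k$. Write $K_n(\bm N)$ for its number of integer points, and put
\[
s_k:=N_0+\cdots+N_k,\qquad h(t):=(t+1)\log(t+1)-t\log t,\qquad h(0):=0.
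\]
The \emph{geometric entropy} and the \emph{flow entropy} of $\bm f$ are
\[
\cH_g(\bm f):=\sum_{e\in E}h(f_e),\qquad
\cH(\bm f):=\cH_g(\bm f)+\sum_{0<j<n}h\Big(\sum_{0\leq i<j}(N_i-f_{ij})\Big).
\]
The main result of \cite{LM} reads as follows.

\begin{theorem}[{\cite[Thm. 1.5]{LM}}]\label{thm:main}
If $\bm N\in\Z^{n+1}$ and $\cF_n(\bm N)\neq\emptyset$, then
\[
\sup_{\bm f\in\cF_n(\bm N)}e^{\cH(\bm f)}\,\geq\,K_n(\bm N)\,\geq\,
\frac{\max_{0\leq k\leq n-1}e^{h(s_k)}}{\big(\prod_{k=0}^{n-1}e^{h(s_k)}\big)^2}\,
\sup_{\bm f\in\cF_n(\bm N)}e^{\cH(\bm f)}.
\]
\end{theorem}

Estimates of this kind go back to Barvinok \cite{Bar09,Bar10}, and the difficulty lies in the lower bound. We know of three routes to it.
\begin{itemize}
\item[(i)] In \cite{LM}, flows are encoded as contingency tables and the bound of Br\"and\'en--Leake--Pak \cite{BLP} is applied. That bound rests on Lorentzian polynomials \cite{BH} and on Gurvits' capacity method \cite{Gur}. Convex duality then turns capacity into entropy.
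\item[(ii)] Leake and Mohammadi Yekta \cite{LMYa} avoid the tables by extending the Lorentzian theory to Laurent series. They obtain a somewhat sharper bound.
\item[(iii)] The most elementary route comes from later work of the same authors on totally unimodular polytopes \cite{LMYb}. By counting pairs of lattice points, they show that the central fiber of a box is the largest. From this they deduce that weighted fiber counts are log-concave along lines, and then that truncated generating functions are ``variable-wise log-concave''. A univariate capacity estimate and Gurvits' induction then bound the coefficients. To reach Theorem~\ref{thm:main} one removes the truncation and applies convex duality.
\end{itemize}

We deduce Theorem~\ref{thm:main} from the following finite inequality, which we have not seen stated before. Let
\[
B_M(r):=\binom{r+M-1}{M-1}
\]
be the number of weak compositions of $r$ into $M$ parts.

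\begin{theorem}\label{thm:finite}
For every $\bm N\in\Z^{n+1}$, every integer $M\geq1$ and every integer point $\bm w$ of $\cF_n(M\bm N)$,
\[
K_n(\bm N)^M\,\geq\,\frac{\prod_{e\in E}B_M(w_e)}{\prod_{k=0}^{n-1}B_M(Ms_k)}.
\]
\end{theorem}

Letting $M\to\infty$ gives the entropy form of the sharper bound in (ii), and this implies Theorem~\ref{thm:main}.

\begin{theorem}[{cf. \cite[Thm. 1.1]{LMYa}}]\label{thm:sharp}
If $\bm N\in\Z^{n+1}$ and $\cF_n(\bm N)\neq\emptyset$, then
\[
\max_{\bm f\in\cF_n(\bm N)}\cH_g(\bm f)\,\geq\,\log K_n(\bm N)\,\geq\,\max_{\bm f\in\cF_n(\bm N)}\cH_g(\bm f)-\sum_{k=0}^{n-1}h(s_k).
\]
\end{theorem}

\subsection*{Methodology}

The numerator in Theorem~\ref{thm:finite} counts the ways to write $\bm w$ as an ordered sum of $M$ nonnegative integer vectors. The summands are flows with netflow $\bm N$ exactly when, for every $k$, they share equally the $Ms_k$ units that cross the cut between $k$ and $k+1$. There are $B_M(Ms_k)$ ways to share these units. We treat the cuts from left to right, and show each time that no way of sharing is more frequent than the equal one. The pigeonhole principle then gives the denominator.

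From route (iii) we keep only the first device, which is to count ordered pairs by their difference and induct; see \eqref{eq:pairs}. It was used by Csikv\'ari and Imolay \cite[\S5]{CI} for graph orientations. The version for lattice points in boxes is in \cite[\S3.1]{LMYb}, where the argument is credited in part to ChatGPT. Two observations let us dispense with the later steps of (iii). First, combined with an augmenting path, the same induction compares consecutive fibers directly. Second, this unweighted comparison is already enough once it is applied to pairs among $M$ summands. So no weights, log-concavity, generating functions or duality are needed.

Handling one constraint at a time is in the spirit of Gurvits' induction \cite{Gur}. Sorting $M$-tuples by their sum is a form of the method of types, used for permanents in \cite{HKV}.

\subsection*{Structure of the paper}

Section~\ref{sec:background} sets up notation. Section~\ref{sec:proof} contains the whole proof of the three theorems above. Section~\ref{sec:explicit}, which that proof does not use, revisits the applications in \cite{LM}, and Section~\ref{sec:final} closes with two remarks.

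\section{Background}\label{sec:background}

\subsection{Cuts and flow polytopes}

For $\bm x\in\R^E$, the \emph{load} of $\bm x$ on the $k$th cut is
\[
L_k(\bm x):=\sum_{i\leq k<j}x_{ij}.
\]
Thus $L_{-1}=L_n=0$, and outflow minus inflow at the vertex $k$ equals $L_k(\bm x)-L_{k-1}(\bm x)$. We always assume that $\cF_n(\bm N)$ is nonempty, so that $s_n=0$ and
\[
\cF_n(\bm N)=\{\bm f\in\R^E_{\geq0}: L_k(\bm f)=s_k \text{ for } 0\leq k<n\}.
\]
This set is bounded, since $f_{ij}\leq s_i$. Its vertices are rational, so its rational points are dense in it.

\subsection{Compositions and entropy}

The function $h$ is continuous, increasing and concave on $[0,\infty)$. If $t\geq0$ is rational and $M$ runs over the positive integers with $Mt\in\Z$, then
\begin{equation}\label{eq:stirling}
e^{Mh(t)}\geq B_M(Mt)\qquad\text{and}\qquad \lim_{M\to\infty}B_M(Mt)^{1/M}=e^{h(t)}.
\end{equation}
Indeed, for $r=Mt$ the binomial theorem gives $e^{Mh(t)}=\frac{(r+M)^{r+M}}{r^rM^M}\geq\binom{r+M}{M}\geq B_M(r)$, and the limit follows from Stirling's formula.

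\section{Balanced Splittings of Flows}\label{sec:proof}

\begin{definition}
An \emph{$M$-splitting} of $\bm w\in\Z_{\geq0}^E$ is a tuple $(\bm x^1,\ldots,\bm x^M)$ of vectors in $\Z_{\geq0}^E$ with sum $\bm w$. It is \emph{$k$-balanced} if $L_\ell(\bm x^1)=\cdots=L_\ell(\bm x^M)$ for all $0\leq\ell<k$. The \emph{profile} of a $k$-balanced splitting is the list $(L_k(\bm x^1),\ldots,L_k(\bm x^M))$ of its loads on the next cut.
\end{definition}

Fix $0\leq k<n$. For $\bm w\in\Z^E_{\geq0}$ and $m\in\Z$, let $T_{\bm w}(m)$ be the number of $k$-balanced $2$-splittings $(\bm x,\bm y)$ of $\bm w$ with $L_k(\bm x)-L_k(\bm y)=m$. We will prove the following two statements.

\begin{lemma}\label{lem:two}
For all $\bm w\in\Z_{\geq0}^E$ and $m\geq2$ we have $T_{\bm w}(m-2)\geq T_{\bm w}(m)$.
\end{lemma}

\begin{proposition}\label{prop:many}
Let $\bm w$ be an integer point of $\cF_n(M\bm N)$. Among the $k$-balanced $M$-splittings of $\bm w$, no profile is more frequent than $(s_k,\ldots,s_k)$.
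\end{proposition}

\subsection{Proof of Lemma~\ref{lem:two}}

We first show that $T_{\bm w}(m)\geq1$ implies $T_{\bm w}(m-2)\geq1$. Let $(\bm x,\bm y)$ be counted by $T_{\bm w}(m)$. For each edge $e=(i,j)$, draw an arrow $i\to j$ if $x_e>y_e$ and an arrow $j\to i$ if $x_e<y_e$, and let it carry $|x_e-y_e|$ units. The net outflow is then $0$ at the vertices $0,\ldots,k-1$ and $m>0$ at the vertex $k$. No arrow leaves the set of vertices reachable from $k$, so this set has net outflow at most $0$ and cannot lie inside $\{0,\ldots,k\}$. Hence a simple path of arrows leads from $k$ to a larger vertex. On each edge $e$ of this path, move one unit from the larger of $x_e,y_e$ to the smaller. Counted with sign, the path crosses the cut $k$ once and each earlier cut zero times. So $L_k(\bm x-\bm y)$ drops by $2$ while the earlier loads are unchanged, and the new splitting is counted by $T_{\bm w}(m-2)$.

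Next, let $Z$ be the set of nonzero $\bm z\in\Z^E$ with $|\bm z|\leq\bm w$ coordinatewise and $L_0(\bm z)=\cdots=L_k(\bm z)=0$. We claim that for every integer $d$,
\begin{equation}\label{eq:pairs}
T_{\bm w}(d)\big(T_{\bm w}(d)-1\big)=\sum_{\bm z\in Z}T_{\bm w-|\bm z|}(d).
\end{equation}
The left side counts ordered pairs of distinct splittings $(\bm x,\bm y)$, $(\bm x',\bm y')$, both counted by $T_{\bm w}(d)$. Their difference $\bm z:=\bm x-\bm x'=\bm y'-\bm y$ lies in $Z$. Put $\bm a:=\min(\bm x,\bm x')$ and $\bm b:=\min(\bm y,\bm y')$, and write $\bm z^+,\bm z^-$ for the positive and negative parts of $\bm z$. Then
\[
(\bm x,\bm y)=(\bm a+\bm z^+,\,\bm b+\bm z^-),\qquad(\bm x',\bm y')=(\bm a+\bm z^-,\,\bm b+\bm z^+).
\]
Since $\bm a+\bm b=\bm w-|\bm z|$ and $\bm a-\bm b=\bm x-\bm y-\bm z$, the splitting $(\bm a,\bm b)$ is counted by $T_{\bm w-|\bm z|}(d)$. Conversely, the displayed formulas turn any $\bm z\in Z$ and any such $(\bm a,\bm b)$ into a pair counted on the left. This proves \eqref{eq:pairs}.

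Now induct on $\sum_ew_e$, and put $P:=T_{\bm w}(m-2)$ and $Q:=T_{\bm w}(m)$. The induction hypothesis applies to every term on the right of \eqref{eq:pairs} (for $\bm w=\bm 0$ there are no terms), so $P(P-1)\geq Q(Q-1)$. If $Q=0$ there is nothing to prove. Otherwise $P\geq1$ by the first paragraph, and $P\geq Q$ follows because $t(t-1)$ is strictly increasing for $t\geq1$. \qed

\subsection{Proof of Proposition~\ref{prop:many}}

Every profile is a weak composition of $Ms_k$ into $M$ parts. Among the compositions that occur most often, choose $\bm m=(m_1,\ldots,m_M)$ with the least sum of squares, and suppose that it is not constant. Its average $s_k$ is an integer, so two entries differ by at least $2$, say $m_1-m_2\geq2$. Let $\bm m':=(m_1-1,m_2+1,m_3,\ldots,m_M)$.

Fix the parts $\bm x^3,\ldots,\bm x^M$ of a $k$-balanced splitting with profile $\bm m$, and let $\bm v:=\bm w-\bm x^3-\cdots-\bm x^M$. Then $L_\ell(\bm v)=2s_\ell$ for $\ell<k$, and $L_k(\bm v)=m_1+m_2$. So the fixed parts extend to a $k$-balanced splitting in $T_{\bm v}(m_1-m_2)$ ways with profile $\bm m$, and in $T_{\bm v}(m_1-m_2-2)$ ways with profile $\bm m'$. Apply Lemma~\ref{lem:two} and sum over the fixed parts. We find that $\bm m'$ occurs at least as often as $\bm m$. As $\bm m'$ has a smaller sum of squares, this is a contradiction. \qed

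\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $D_k$ be the number of $k$-balanced $M$-splittings of $\bm w$. Every splitting is $0$-balanced, so $D_0=\prod_eB_M(w_e)$. The $k$-balanced splittings have at most $B_M(Ms_k)$ different profiles, and those with profile $(s_k,\ldots,s_k)$ are $(k+1)$-balanced. By Proposition~\ref{prop:many},
\[
D_{k+1}\geq D_k/B_M(Ms_k)\qquad\text{for }0\leq k<n.
\]
Each part of an $n$-balanced splitting is an integer point of $\cF_n(\bm N)$, so $K_n(\bm N)^M\geq D_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\bm f\in\cF_n(\bm N)$ be rational. Apply Theorem~\ref{thm:finite} to $\bm w=M\bm f$, take $M$th roots, and let $M\to\infty$ through the multiples of a common denominator of $\bm f$. By \eqref{eq:stirling} we get $\log K_n(\bm N)\geq\cH_g(\bm f)-\sum_{k<n} h(s_k)$. By continuity this holds for all $\bm f\in\cF_n(\bm N)$, which is the lower bound.

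For the upper bound, an $M$-tuple of integer points of $\cF_n(\bm N)$ is an $M$-splitting of its sum $\bm w$, which is an integer point of $\cF_n(M\bm N)$. There are at most $(1+M\max_ks_k)^{|E|}$ such points $\bm w$. By \eqref{eq:stirling}, each has at most $e^{M\cH_g(\bm w/M)}$ splittings. Hence $(1+M\max_ks_k)^{|E|}\,e^{M\max\cH_g}\geq K_n(\bm N)^M$. Take $M$th roots and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\bm f\in\cF_n(\bm N)$ and $0<j<n$, the number
\[
g_j:=\sum_{i<j}(N_i-f_{ij})=L_{j-1}(\bm f)-\sum_{i<j}f_{ij}=\sum_{i<j<\ell}f_{i\ell}
\]
is the total flow on the edges that pass over $j$. These edges cross both of the cuts $j-1$ and $j$, so $\min(s_{j-1},s_j)\geq g_j\geq0$. Choose $r\in\{0,\ldots,n-1\}$ with $s_r$ maximal. Bounding $g_j$ by $s_{j-1}$ for $j\leq r$ and by $s_j$ for $j>r$ gives
\[
\cH_g(\bm f)+\sum_{k=0}^{n-1}h(s_k)-h(s_r)\,\geq\,\cH(\bm f)\,\geq\,\cH_g(\bm f).
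\]
Theorem~\ref{thm:sharp} now yields $\max\cH\geq\log K_n(\bm N)\geq\max\cH+h(s_r)-2\sum_{k=0}^{n-1}h(s_k)$, as claimed.
\end{proof}

\section{Explicit Lower Bounds}\label{sec:explicit}

We now apply Theorem~\ref{thm:sharp} to the four families in \cite[Thms. 1.1--1.4]{LM}. The orders of growth in (1), (2) and the case $p<1$ of (3) exceed those in \cite{LM}, but they are already known from work of Balashov--Bulavenko--Molybog \cite[\S2.3]{BBM}.

\begin{theorem}\label{thm:explicit}
Let $n\geq2$ and $t\geq1$ be integers. The implied constants below may depend only on $a$ and $p$.
\begin{enumerate}
\item If $\bm N=(t,0,\ldots,0,-t)$ and $n\geq t$, then $\log_2K_n(\bm N)\geq2n\sqrt{2t}-O(n\log(t+1))$.
\item If $\bm N=(1,\ldots,1,-n)$, then $\log K_n(\bm N)\geq n\big(1.3\sqrt n-4.5-\log(n+1)\big)$. In particular $K_n(\bm N)\geq(n+1)^{n-1}$ for $n\geq144$.
\item If $a>0$, $p\geq0$ and $N_k\geq ak^p$ for $0\leq k<n$, then for large $n$,
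\[
\log K_n(\bm N)\geq
\begin{cases}
\frac{n^2}{2}\big((p-1)(\log n-\frac32)+\log a\big)-O(n\log n), & p>1,\\[2pt]
n^2\big(\frac{a}{2(a-2)}\log\frac a2+\frac{\pi^2}{12}-\frac12\big)-O(n\log n), & p=1,\ a>2,\\[2pt]
\frac{\pi^2}{24}\,an^2-O(n\log n), & p=1,\ a\leq2,\\[2pt]
\Omega\big(n^{(p+3)/2}\big), & p<1.
\end{cases}
\]
\item If $\bm N=t\cdot(n,n-2,\ldots,-n)$, then $\log K_n(\bm N)\geq\binom{n+1}{2}h(t)-O(n\log(nt))$.
\end{enumerate}
\end{theorem}

The edge $(k,k+1)$ crosses only the cut $k$. By adding flow on these edges we see that $K_n(\bm N)$ is nondecreasing in each $s_k$, and that Theorem~\ref{thm:sharp} implies
\begin{equation}\label{eq:test}
\log K_n(\bm N)\geq\cH_g(\bm f)-\sum_{k=0}^{n-1}h(s_k)\qquad\text{whenever $\bm f\geq\bm 0$ and $L_k(\bm f)\leq s_k$ for all $k$.}
\end{equation}
We will use the elementary bounds $1+\log(x+1)\geq h(x)\geq1+\log x$. In (3) we may assume $N_k=\lceil ak^p\rceil$ for $k<n$, by monotonicity, and then $\sum_kh(s_k)=O(n\log n)$. It remains to choose $\bm f$.

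\subsection{Parts (1) and (2), and the case $p<1$}

Here $s_0\leq\cdots\leq s_{n-1}$. Let $r_i\geq0$ be the largest integer with $\binom{r_i+1}{2}\leq s_i$, so that $r_i>\sqrt{2s_i}-\frac32$. Put $f_{ij}=1$ if $j-i\leq r_i$, and $f_{ij}=0$ otherwise. At most $d$ edges of length $d$ cross any cut, so $L_k(\bm f)\leq\binom{r_k+1}{2}\leq s_k$. The number of edges used is $\sum_i\min(r_i,n-i)\geq\sum_ir_i-\binom{r_{n-1}}{2}$, and $h(1)=\log4$. So \eqref{eq:test} gives
\[
\log K_n(\bm N)\geq\Big(\sum_{k=0}^{n-1}\sqrt{2s_k}-\frac{3n}{2}-s_{n-1}\Big)\log4-n\big(1+\log(s_{n-1}+1)\big).
\]
For $s_k=t$ this is (1). For $p<1$ the sum has order $n^{(p+3)/2}$ and dominates the other terms. For $s_k=k+1$ the sum is at least $\frac{2\sqrt2}{3}n^{3/2}$, which gives the first claim of (2). The second claim holds because $1.3\sqrt n\geq4.5+2\log(n+1)$ for $n\geq144$.

\subsection{The case $p>1$}

Put $f_{ij}=ai^p/(n-i)$. Then $L_k(\bm f)\leq\sum_{i\leq k}ai^p\leq s_k$, and comparing sums with integrals gives
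\begin{equation}\label{eq:plarge}
\cH_g(\bm f)\geq\sum_{i=1}^{n-1}(n-i)\log\frac{eai^p}{n-i}=\frac{n^2}{2}\Big((p-1)\big(\log n-\tfrac32\big)+\log a\Big)+O(n\log n).
\end{equation}

\subsection{The case $p=1$}

We use the flow of \cite[Prop. 4.1]{LM}. Let $\alpha=a/2$ and $u_d=\frac{d(d+1)}{n(n+1)}$, and put $f_{ij}=\alpha(1/u_{n-i}-1)$. A telescoping sum gives $L_k(\bm f)=\alpha k(k+1)\leq s_k$. The function $G(u):=h(\alpha(1/u-1))$ decreases on $(0,1]$ and is $O(1+\log\frac1u)$. Since $u_{d+1}-u_d=(d+1)/\binom{n+1}{2}$, we get
\[
\cH_g(\bm f)=\sum_{d=1}^{n-1}d\,G(u_d)\geq\binom{n+1}{2}\int_{u_1}^1G(u)\,du-\sum_{d=1}^{n-1}G(u_d)\geq\frac{n^2}{2}I(\alpha)-O(n\log n),
\]
where $I(\alpha):=\int_0^1G(u)\,du$. Write $h(x)=\log(1+x)+x\log(1+1/x)$. The first term contributes $\frac{\alpha\log\alpha}{\alpha-1}$ to $I(\alpha)$, read as $1$ at $\alpha=1$. The contribution of the second term increases with $\alpha$, and at $\alpha=1$ it equals $\int_0^1\frac{1-u}{u}\log\frac1{1-u}\,du=\frac{\pi^2}{6}-1$. This settles $a>2$. For $a\leq2$, concavity of $h$ gives $I(\alpha)\geq\alpha I(1)=\alpha\pi^2/6$.

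\subsection{Part (4)}

As in \cite{LM}, put $f_{ij}=t$ on every edge. Then $L_k(\bm f)=t(k+1)(n-k)=s_k\leq tn^2$, and \eqref{eq:test} gives the claim. This completes the proof of Theorem~\ref{thm:explicit}. \qed

\begin{remark}
The leading terms in (3) match or exceed those of \cite[Thm. 5.1]{LM}, the formal version of \cite[Thm. 1.3]{LM}. (For $p=1$ and $a>2$ the informal version displays a different constant, which we do not claim.) For $p>1$, the second-order term in \cite[Thm. 5.1]{LM} has $\log(ap)$ where we have $\log a$. The extra $\log p$ cannot be correct in general. Take $N_i=i^3$ for $i<n$, so that the vertex $0$ carries no flow, and let $v_i=(n-i)/i^3$ for $1\leq i\leq n$. Every flow satisfies $\sum_{1\leq i<j}(v_i-v_j)f_{ij}=\binom n2$, and $v_i-v_j\geq v_i(j-i)/j$. Therefore
\[
K_n(\bm N)\leq e^{\binom n2}\prod_{1\leq i<j\leq n}\frac{1}{1-e^{v_j-v_i}}\leq\prod_{1\leq i<j\leq n}\frac{e}{v_i}\cdot(1+v_i)\cdot\frac{j}{j-i}.
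\]
After taking logarithms, the three factors contribute the sum in \eqref{eq:plarge}, then $O(n^{4/3})$, and then at most $\binom{n+1}2$. The total exceeds that sum by at most $\frac{n^2}{2}(1+o(1))$, and $1<\log3$. This has no bearing on Theorem~\ref{thm:main}.
\end{remark}

\section{Final remarks}\label{sec:final}

\subsection{Other graphs}

The proofs of Theorems~\ref{thm:finite} and \ref{thm:sharp} never use that the graph is complete. Both results hold, with the same proofs, for any multigraph on $\{0,\ldots,n\}$ whose edges go from smaller to larger vertices.

\subsection{Barvinok's question}

Barvinok \cite{Bar07} asked whether the number of integer flows is log-concave in the netflow, for arbitrary convex combinations. The answer is positive along lines \cite{LMYb}. Our argument does not settle the general question, because Proposition~\ref{prop:many} balances one cut while leaving the loads on the later cuts free. A positive answer would follow if, when the $M$-splittings of an integer point of $\cF_n(M\bm N)$ are sorted by their loads on all cuts at once, the $n$-balanced class were always a largest one.

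\end{document}
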